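# Dense $g$-fans of rank 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aoki, Higashitani, Iyama, Kase and Mizuno proved that every complete sign-coherent fan of rank 2 is a $g$-fan. We extend their classification from complete fans to dense fans. We introduce periodic fans and show that each of them is a $g$-fan over every field. Conversely, all dense $g$-fans of rank 2 over $k$ are periodic if and only if $k$ is algebraic over a finite field. We also give an algebra whose Hasse quiver of 2-term silting complexes has infinitely many connected components, which answers a question of the same authors.

## 1. Introduction

The $g$-vectors of the 2-term presilting complexes of a finite dimensional algebra $A$ span a nonsingular fan $\Sigma(A)$, its *$g$-fan* [AIR, DF, DIJ]. This fan is complete exactly when it is finite [As, DIJ]. The next class to consider is that of *$g$-tame* algebras, whose $g$-fans have dense support [AY]. It contains all tame algebras [PY]; see [Y] for Jacobian algebras. The following problem comes from [AHIKM1, Problem 1.7].

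**Problem 1.1.** Decide which sign-coherent fans are $g$-fans.

It was solved for complete fans of rank 2 in [AHIKM2, Theorem 1.3] and for convex fans of rank 3 in [AHIKM3]. This paper treats dense fans of rank 2.

In rank 2, a *sign-coherent fan* is a nonsingular fan in $\mathbb R^2$ which contains the first quadrant $\sigma_+$ and its negative, and in which each ray is a face of exactly two maximal cones. Put $\mathbb S=\mathbb P^1(\mathbb R)$ and $\mathbb V=\mathbb P^1(\mathbb Q)$. Each $v\in\mathbb V$, represented by a primitive vector, gives a transvection $t_v(x)=x+\det(v,x)v$. Let $W^+(\Sigma)$ (respectively, $W^-(\Sigma)$) be the closure in $\mathbb S$ of the set of lines spanned by the rays of $\Sigma$ in the closed fourth (respectively, second) quadrant.

**Definition 1.2.** A closed set $W\subset\mathbb S$ is *periodic* if each accumulation point $v$ of $W$ lies in $\mathbb V$ and admits a neighbourhood $O$ and an integer $N\ge1$ such that
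$$t_v^{\,nN}(W\cap O)\subset W\qquad\text{for all }n\in\mathbb Z.$$
A sign-coherent fan $\Sigma$ of rank 2 is *periodic* if $W^+(\Sigma)$ and $W^-(\Sigma)$ are periodic.

Complete fans are periodic, since they have no accumulation points. Periodic fans are dense (Section 2.2). Our main result is the following.

**Theorem 1.3** (Theorems 3.5, 4.6 and 5.2). *Let $k$ be a field.*

*(a) Every periodic fan is the $g$-fan of a finite dimensional $k$-algebra.*

*(b) The equality*
$$\{\text{dense $g$-fans of rank 2 over }k\}=\{\text{periodic fans}\}$$
*holds if and only if $k$ is algebraic over a finite field.*

Note that periodicity is a global condition. The orbit of a ray near $v$ travels around the whole circle $\mathbb S$ and returns on the other side of $v$.

The proof has three main steps.

- *Periodicity Theorem 3.5* shows that the fan near a limit ray is controlled by algebras of bounded dimension. Over a finite field these algebras must repeat.
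- *Extension Theorem 4.4* concerns compatible families of linear maps indexed by $W^+(\Sigma)$, which we define using stable sheaves on an elliptic curve.
- *Dimension Theorem 4.5* shows that one bilinear form counts these families at every maximal cone. Realization then follows by comparing Euler characteristics.

Defining an algebra by compatible families is an idea from Nori's diagram categories [HM]. The function $e$ of Section 3 is the $E$-invariant of [DF].

We also obtain two results over arbitrary fields. The first shows that some dense sign-coherent fans are not $g$-fans over any field.

**Theorem 1.4** (Theorem 3.4). *A dense $g$-fan of rank 2 contains every ray of irrational slope in its support.*

In [AHIKM2, Section 6], algebras were constructed for which $\operatorname{Hasse}(2\text{-}\mathsf{silt}\,A)$ has any prescribed finite number of components. The infinite case was left open there.

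**Theorem 1.5** (Theorem 5.1). *Over every field there is a $g$-tame algebra $A$ of rank 2 such that $\operatorname{Hasse}(2\text{-}\mathsf{silt}\,A)$ has infinitely many connected components.*

We do not classify the $g$-fans which are not dense. Nor do we determine which non-periodic dense fans occur over the remaining fields.

## 2. Preliminaries

### 2.1. Preliminaries on the Farey graph

For $a,b\in\mathbb V$ put $\iota(a,b)=|\det(a,b)|$. We call $a,b$ *neighbours* if $\iota(a,b)=1$. This defines the Farey graph, which is connected and has infinite diameter. A *Farey triangle* is a set of three mutual neighbours. A *Farey interval* is a closed arc of $\mathbb S$ whose ends are neighbours.

For $a,b\ne v$ define the *angle*
$$d_v(a,b)=\frac{\iota(a,b)}{\iota(a,v)\,\iota(b,v)}.$$
Moving $v$ to $\infty$ by $\mathrm{SL}_2(\mathbb Z)$ gives the *$v$-coordinate* on $\mathbb S\setminus\{v\}$. In it, $d_v(a,b)=|a-b|$, the neighbours of $v$ are the integers, and $t_v$ adds $1$. The coordinate increases clockwise. We have
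$$d_v(a,b)\le\iota(a,b),\qquad d_v(a,u)\,d_u(a,v)=\iota(u,v)^{-2}\le1.\tag{2.1}$$
The second formula is an elementary case of Behrstock's inequality [Be].

**Lemma 2.1.** *Let $v_0,\dots,v_{r+1}\in\mathbb V$, with consecutive terms distinct and $d_{v_i}(v_{i-1},v_{i+1})\ge2$ for $1\le i\le r$. Then all terms are distinct, $d_{v_i}(v_j,v_{i-1})\le1$ for $j<i$, and $d_{v_i}(v_j,v_{i+1})\le1$ for $j>i$.*

*Proof.* If $d_{v_i}(v_j,v_{i-1})\le1$, then $d_{v_i}(v_j,v_{i+1})\ge1$. Hence $v_{i+1}\ne v_j$, and $d_{v_{i+1}}(v_j,v_i)\le1$ by (2.1). Now use induction and symmetry. ∎

### 2.2. Patterns

A *pattern* is a closed subset $Q$ of $\mathbb S$, contained in $\mathbb V$, such that the closures of the components of $\mathbb S\setminus Q$ are Farey intervals. We call these intervals the *chambers* of $Q$.

Each $w\in\mathbb V\setminus Q$ is the mediant of a unique Farey interval inside its chamber. The ends of that interval are the *parents* of $w$ relative to $Q$. We use the following standard properties of the Farey tessellation.

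- **(F1)** All neighbours of $w\notin Q$ lie in the chamber of $w$, and $d_w\le1$ on $Q$. In particular, a pattern containing infinitely many neighbours of $v$ on both sides of $v$ contains all neighbours of $v$.
- **(F2)** A Farey triangle not contained in $Q$ consists of a point outside $Q$ and its parents.
- **(F3)** If $Q'\subset Q$ are patterns, then $Q$ is closed under taking parents relative to $Q'$.

Let $\Sigma$ be periodic. Then $W^+(\Sigma)\subset\mathbb V$, and each accumulation point is approached from both sides. So the ends of the complementary arcs are isolated, and hence are spanned by rays of $\Sigma$. Thus $W^+(\Sigma)$ is a pattern. Its chambers are the images of $\sigma_+$ and of the maximal cones in the fourth quadrant. The same holds for $W^-(\Sigma)$, so $\Sigma$ is dense.

Given $N\ge1$, write $\gamma_v=t_v^N$, and call $\gamma_v^{\mathbb Z}w$ a *$v$-orbit*. A set $X\subset\mathbb V$ is *$K$-regular at $\rho$* if
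$$w\in X,\quad v\in\mathbb V\setminus\{\rho,w\},\quad d_v(\rho,w)>K\quad\Longrightarrow\quad\gamma_v^{\mathbb Z}w\subset X.$$
This property persists when $N$ is replaced by a multiple.

**Lemma 2.2.** *Let $W$ be a periodic pattern and $\rho$ an isolated point of $W$. There are $\delta,K,N\ge1$ such that $W$ has diameter at most $\delta$ in the Farey graph, $W$ is $K$-regular at $\rho$, and $d_\rho\le K$ on $W\setminus\{\rho\}$.*

*Proof.* For $u\in W\setminus\{\rho\}$, there is a unique set $W_u$ which agrees with $W$ near $u$ and is invariant under a positive power of $t_u$. By periodicity, $W_u\subset W$. Let $N_u$ be the least such exponent, let $K_u$ be the supremum of $d_u(\rho,-)$ on $W\setminus W_u$ (zero if this set is empty), and let $\delta_u$ be the graph distance from $\rho$ to $u$. By (F1) and compactness, it suffices to show that these numbers are locally bounded.

The points where this fails form a countable compact set. If that set is nonempty, it has an isolated point $v$. In the $v$-coordinate, choose $R>|\rho|$ such that the region $R\le|x|<\infty$ contains no such point and $W=W_v$ there.

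Each $u\in W$ with $|u|\ge R+1$ equals $tu_0$, where $t$ is a power of $t_v^{N_v}$ and $u_0\in W\cap[R+1,R+1+N_v]$. Then $W_u=tW_{u_0}$, $N_u=N_{u_0}$ and $\delta_u\le\delta_{u_0}+2\delta_v$. If $w\in W\setminus W_u$ and $d_u(v,w)>1$, then $|u-w|<1$ by (2.1), so $t^{-1}w\in W\setminus W_{u_0}$. Hence $K_u\le K_{u_0}+2\iota(\rho,v)+1$. All three numbers are therefore bounded near $v$, a contradiction. ∎

**Lemma 2.3.** *Let $Q$ be a pattern which is $K$-regular at $\rho$, and suppose $d_v(\rho,a)>K$ for some $a\in Q$. Then $Q^v:=\bigcap_n\gamma_v^nQ$ is a pattern containing $v$. It agrees with $Q$ where $d_v(\rho,-)>K$, and it is $K$-regular at $v$.*

*Proof.* The agreement follows from regularity. It shows that the complementary arcs of $Q^v$ are translates of those of $Q$, so $Q^v$ is a pattern containing $v$.

Let $w\in Q^v$ and $d_u(v,w)>K$. For $n\gg0$ we have $d_{\gamma_v^nu}(\rho,\gamma_v^nw)=d_u(\gamma_v^{-n}\rho,w)>K$. Hence $\gamma_v^n\gamma_u^mw\in Q$ for all $m$ and all $n\gg0$. Regularity now gives $\gamma_u^mw\in Q^v$. ∎

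## 3. Periodicity of dense $g$-fans

### 3.1. Basic results in silting theory

Let $A$ be a basic finite dimensional $k$-algebra of rank 2. A lattice vector $a$ in the support of $\Sigma(A)$ is called *rigid*. It is the $g$-vector of a unique 2-term presilting complex $T_a$. Moreover $T_a\oplus T_b$ is presilting if and only if $a,b$ lie in a common cone [AIR, DIJ].

For 2-term complexes of projectives we have
$$\operatorname{Hom}(U,U'[1])=\operatorname{Hom}(U,H^0(U')[1])=H^0(U')\otimes_A\operatorname{Hom}(U,A[1]).\tag{3.1}$$
In particular, 2-term presilting complexes remain presilting over factor algebras.

Write $\langle-,M\rangle$ for the Euler pairing with a module $M$. The next formula is known; see [F].

**Lemma 3.1.** *For rigid $b$, the dimension of $\operatorname{Hom}(T_b,M[1])$ is the maximum of $-\langle b,L\rangle$ over the factor modules $L$ of $M$. The maximum is attained at $M/M'$, where $M'$ is the trace of $H^0(T_b)$ in $M$.*

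*Proof.* The functor $\operatorname{Hom}(T_b,-[1])$ is right exact, which gives one inequality. It vanishes on $M'$, and therefore $\operatorname{Hom}(T_b,M/M')=0$. This gives equality. ∎

**Lemma 3.2.** *Let $k'/k$ be algebraic. If $A$ and $A\otimes_kk'$ are both basic of rank 2, then their $g$-fans coincide.*

*Proof.* Extension of scalars preserves presilting complexes. Conversely, a 2-term presilting complex $U$ over $k'$ is defined over a finite extension of $k$. Restrict it to $k$, and then extend to $\bar k$. The result is an iterated extension of conjugates of $U\otimes\bar k$. These are presilting with the same $g$-vector, so they are isomorphic, and the restriction is presilting. Thus each cone of either fan lies in a cone of the other. ∎

### 3.2. The $E$-invariant of a $g$-tame algebra

Assume from now on that $A$ is $g$-tame. Let $\Omega$ be the closed fourth quadrant, with its rays ordered clockwise, and put $W=W^+(\Sigma(A))$.

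**Proposition 3.3.** *The function $e(b,a)=\dim\operatorname{Hom}(T_b,T_a[1])$ extends to a continuous function on $\Omega\times\Omega$ which is positively homogeneous and convex in each variable. It has the following properties.*

*(a) It takes integer values on lattice vectors, and $e(a,b)=0$ for $a\le b$.*

*(b) For $a<b$ put $\phi(a,b)=e(b,a)/|\det(a,b)|$. If $a\le a'<b'\le b$, then $\phi(a',b')\le\phi(a,b)$.*

*(c) This inequality is strict if $a<a'<b'<b$ and $\phi(a,b)>0$.*

*Proof.* For rigid $a$, Lemma 3.1 extends $e(-,a)$ to a maximum of finitely many integral linear forms with coefficients $O(|a|)$. The duality $\operatorname{Hom}_A(-,A)[1]$ gives the same statement in the other variable. By density, $e$ extends as claimed, and $e(a,a)=0$ for all $a$.

(a) Fix a lattice vector $b$. On each maximal cone, $e(b,-)$ is linear with bounded integral coefficients. By density and continuity, its value at any point is the value of one of these finitely many forms. The vanishing follows by convexity from $e((1,0),b)=0=e(b,b)$.

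(b) Write $a'=\lambda a+\mu b$. Then $e(b,a')\le\lambda e(b,a)$ and $\det(a',b)=\lambda\det(a,b)$. The other end is treated in the same way.

(c) Suppose both values equal $\beta>0$. Choose $x$ between $a$ and $a'$ in the interior of a maximal cone. By (b), $e(y,x)=\beta|\det(x,y)|$ for $b'\le y\le b$. By convexity, $e(y,x)>0$ for all $y>x$. This is false for $y$ in the cone of $x$. ∎

**Theorem 3.4.** *Put $d=e((0,-1),(1,0))$. Let $I_0\supset\dots\supset I_d$ be Farey intervals in $\Omega$, each contained in the interior of the preceding one. Then $I_d$ lies in a cone of $\Sigma(A)$. In particular, every irrational ray lies in a cone, and $W$ is a pattern.*

*Proof.* On Farey intervals, $\phi$ is an integer between $0$ and $d$. Proposition 3.3 therefore gives $\phi(I_d)=0$. So any two rigid vectors in $I_d$ lie in a common cone, and the first claim follows from density. An irrational ray lies in arbitrarily long sequences of this kind. The second quadrant is treated by exchanging the two idempotents. ∎

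### 3.3. Periodicity

**Theorem 3.5** (Periodicity Theorem). *If $k$ is algebraic over a finite field, then $\Sigma(A)$ is periodic.*

*Proof.* By Lemma 3.2 we may assume that $k$ is finite. By symmetry it suffices to treat $W$. Let $v$ be an accumulation point. It lies in no cone, so it is rational by Theorem 3.4. Choose a neighbour $u$ of $v$ such that
$$a_x:=u+xv\ <\ v\ <\ b_x:=-u+xv\qquad(x\gg0).$$

*Step 1: a linear bound.* The function $e(v,a_x)=\phi(a_x,v)$ is non-increasing in $x$ and integral at integers. So it is eventually a constant $\beta$. Likewise $e(b_y,v)$ is eventually a constant $\beta'$. For $y\gg0$ we have $\beta'=\lim_{x\to\infty}\phi(a_x,b_y)\ge\beta$, and by symmetry $\beta=\beta'$. Subadditivity in each variable now gives a constant $c$ with
$$e(b_y,a_x)\le\beta(x+y)+c\qquad(x,y\gg0).\tag{3.2}$$

*Step 2: moving the initial cone.* Apply Theorem 3.4 to the $t_v$-translates of one nested sequence. For each integer $n\gg0$ we obtain a maximal cone $C_n\subset\operatorname{cone}\{a_n,a_{n+1}\}$ such that $t_v^{-n}C_n$ takes only finitely many values.

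Let $T$ be the basic silting complex of $C_n$, and put $\Gamma=\operatorname{End}(T)$. Identify $K_0(\operatorname{proj}\Gamma)$ with $\mathbb Z^2$ using the summands of $T$. The silting complexes $U$ with $T\ge U\ge T[1]$ correspond to the 2-term silting complexes of $\Gamma$. This correspondence preserves classes and the spaces $\operatorname{Hom}(-,-[1])$ [IJY, BY].

By Proposition 3.3(a), such $U$ include $A[1]$, the silting complexes in $\Omega$ after $T$, and the shifts of those before $T$. Their cones are dense in the quadrant running clockwise from $C_n$ to $-C_n$. Hence the pattern of $\Gamma$ in this quadrant is again $W$. (Compare the Rotation Theorem of [AHIKM2].)

*Step 3: a factor algebra of bounded dimension.* Write $[T]=ra_x$, where $r$ is bounded independently of $n$. Choose $y\gg0$ such that $e(-,[T])$ is linear on $\operatorname{cone}\{v,b_y\}$, and choose a rigid $b$ in the interior of this cone. Put $M=H^0(T)$ and $L=M/M'$ as in Lemma 3.1.

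The linear form $-\langle-,L\rangle$ is at most $e(-,[T])$, with equality at $b$. So the two agree on the whole cone. Let $\Gamma_n$ be the image of $\Gamma$ in $\operatorname{End}(L)$. Since $a_x=(x+y)v-b_y$, we obtain from (3.2)
$$\dim\Gamma_n\le\dim\operatorname{Hom}(M,L)=\langle[T],L\rangle=r^2\bigl(e(b_y,a_x)-\beta(x+y)\bigr)\le r^2c.$$

For rigid $b'\le b$ we have $\operatorname{Hom}(T_{b'},M'[1])=0$, and hence $\operatorname{Hom}(T_{b'},T[1])=\operatorname{Hom}(T_{b'},L[1])$. So the kernel of $\Gamma\to\Gamma_n$ annihilates this space. Taking $b'=b$ shows that $\Gamma_n$ has rank 2. By (3.1), passing to $\Gamma_n$ does not change $\operatorname{Hom}(-,-[1])$ for rigid vectors between $C_n$ and $b$. Thus the pattern $W_n$ of $\Gamma_n$ satisfies
$$W_n\subset W,\qquad W_n=W\ \text{ near }v.$$

*Step 4: repetition.* Use the $v$-coordinate in which $a_x$ is $x$. Since $k$ is finite, there is an infinite set $I$ of indices on which $C_n-n$ is constant and the algebras $\Gamma_n$, with their ordered idempotents, are isomorphic. Then $W_{n'}=W_n+(n'-n)$ for $n,n'\in I$. In particular $W+N=W$ near $v$ for some $N\ge1$.

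Shrink $I$ to an infinite subset of one residue class modulo $N$, and fix $n\in I$. Let $w\in W$ with $w\ll0$, and let $j\in\mathbb Z$. For large $n'\in I$, the point $w+jN-(n'-n)$ lies in $W$, and hence in $W_n$. Therefore $w+jN\in W_{n'}\subset W$.

The same argument for $A^{\rm op}$ treats the other side of $v$. A common multiple of the two periods satisfies Definition 1.2. ∎

## 4. Realization of periodic fans

Until the last paragraph of this section, $k$ is algebraically closed. Derived categories are taken with their dg enhancements.

### 4.1. Compatible families on an elliptic curve

Fix an elliptic curve $(E,o)$ with automorphism group $\{\pm1\}$. We have $K_0(E)=\mathbb Z^2\oplus\operatorname{Pic}^0E$, where $[\mathcal O_o]=(1,0)$ and $[\mathcal O]=(0,1)$. A *stable object* is a shift of a stable sheaf. It has a phase $\varphi\in\mathbb R$, which lifts its direction in $\mathbb S=\mathbb R/\mathbb Z$ and increases clockwise. We use the following facts [At, Hu].

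- Each class with primitive $\mathbb Z^2$-component belongs to a stable object, unique up to even shifts. Autoequivalences act transitively on stable objects.
- If stable objects $V,S$ are not shifts of each other, then $\mathbf R\mathrm{Hom}(V,S)$ has dimension $\iota(V,S)$ and lies in degree $-\lfloor\varphi(S)-\varphi(V)\rfloor$. If $\iota(V,S)=1$, the cone of a nonzero map $V\to S$ is stable.
- An autoequivalence fixing $\mathcal O_o$ is composed of a line bundle twist and an automorphism of $(E,o)$.

For $w\in\mathbb V$, let $S_w$ be the stable object of direction $w$ whose class lies in $\mathbb Z^2$. We suppress its shift where this is harmless. Each Farey triangle gives an exact triangle on the three objects $S_w$.

Let $N$ be even and let $\wp$ be the Weierstrass coordinate of degree 2. Put $x=1\in H^0(\mathcal O(o))$, $y=\wp^{N/2}\in H^0(\mathcal O(No))$ and $\pi=(x^N:y)\colon E\to\mathbb P^1$. Conjugating $-\otimes\mathcal O(o)$ and $(\mathrm{id},\pi)_*$ by an autoequivalence sending $\mathcal O_o$ to $S_v$ gives Fourier–Mukai functors
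$$t_v\colon\mathsf D^{\rm b}(E)\to\mathsf D^{\rm b}(E),\qquad\Pi_v\colon\mathsf D^{\rm b}(E)\to\mathsf D^{\rm b}(E\times\mathbb P^1).$$
Since $\pi$ is even, they do not depend on the chosen autoequivalence. In particular, conjugation by $t_u$ takes $\Pi_v$ to $\Pi_{t_uv}$. The functor $t_v$ is the spherical twist by $S_v$. It sends $S_w$ to $S_{t_vw}$ and fixes the phases over $v$.

For a complex $\Phi$ depending on parameters in $(\mathbb P^1)^r$, let $\Phi(n)$ denote the derived push-forward of $\Phi\otimes\mathcal O(n)$ along these parameters. The *family* $\mathcal S=\Pi_{v_1}\cdots\Pi_{v_r}S_w$ on $E\times(\mathbb P^1)^r$ satisfies
$$\mathcal S(n)=S_{w(n)},\qquad w(n):=\gamma_{v_1}^{n_1}\cdots\gamma_{v_r}^{n_r}w\qquad(n\in\mathbb Z^r).$$
Fixing all coordinates of $n$ but one gives a family of the form $\Pi_uS_z$.

Choose a homomorphism $\eta\colon\mathbb Z^2\to\operatorname{Pic}^0E$ which vanishes on no primitive vector. For instance, send a basis to a basis of the $\ell$-torsion, where $\ell\neq\operatorname{char}k$ is prime.

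Let $C$ be a chamber of a pattern $Q$, and lift it to an interval of phases. Let $V_a,V_b$ be the stable objects at its ends with classes $(a,\eta(a))$ and $(b,\eta(b))$. Let $\mathcal E_C$ be their extension closure.

For $V\in\mathcal E_C$ and $w\in Q$, the complex $\mathbf R\mathrm{Hom}(V,S_w)$ is a vector space $V\langle w\rangle$, placed in a degree independent of $V$. Hence each Farey triangle in $Q$ gives a short exact sequence on the three spaces $V\langle w\rangle$, in an order independent of $V$.

If all $w(n)$ lie in $Q$, then $\mathbf R\mathrm{Hom}(V,\mathcal S)$ is a coherent sheaf $V\langle\mathcal S\rangle$ on $(\mathbb P^1)^r$, again in a degree independent of $V$. Indeed, by Serre's theorems, every nonzero cohomology sheaf contributes to $\mathbf R\mathrm{Hom}(V,S_{w(n)})$ for $n\gg0$.

**Definition 4.1.** For $X\subset Q$ and $V,V'\in\mathcal E_C$, let $\mathcal N_X(V,V')$ be the space of families of linear maps $h_w\colon V'\langle w\rangle\to V\langle w\rangle$ $(w\in X)$ satisfying the following conditions.

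1. On each Farey triangle in $X$, they form a morphism of short exact sequences.
2. On each orbit $\gamma_v^{\mathbb Z}w\subset X$, they are induced by a morphism of sheaves $V'\langle\Pi_vS_w\rangle\to V\langle\Pi_vS_w\rangle$.

Condition 2 is automatic when $w=v$.

**Lemma 4.2.** *Morphisms $V'\langle\mathcal S\rangle\to V\langle\mathcal S\rangle$ correspond bijectively to families $(h_n)_{n\in\mathbb Z^r}$ which satisfy condition 2 on each line parallel to a coordinate axis.*

*Proof.* For $n\gg0$, such a family commutes with the homogeneous coordinates. So in this range it is induced by a unique morphism of sheaves. A morphism of sheaves on $\mathbb P^1$ is determined by its large twists. Applying this to one coordinate at a time shows that the two families agree everywhere. ∎

### 4.2. Extension of compatible families

Fix $v_1,\dots,v_r\in\mathbb V$, and let $(Y,Y',J)$ be one of the following.

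- **(A)** $Y=\{a,b,w\}$ is a Farey triangle, $Y'=\{a,b\}$, and $J$ is the arc from $a$ to $b$ avoiding $w$.
- **(B)** $Y$ consists of a point $v$ and all its neighbours $w_m=t_v^mw_0$, and $Y'=\{v,w_0,\dots,w_N\}$. The arc $J$ runs from $a=w_0$ to $b=w_N$ avoiding $v$.

In both cases $J$ runs clockwise. Assume $z(n)\in Q$ for all $(z,n)\in Y\times\mathbb Z^r$. A *system* on a subset of $Y\times\mathbb Z^r$ is a family of maps $h_{z,n}\colon V'\langle z(n)\rangle\to V\langle z(n)\rangle$. It must satisfy conditions 1 and 2 on those triangles of $Y\times\{n\}$, coordinate lines and, in case (B), $v$-orbits which lie in the subset. Let $\partial\subset\mathbb Z^r$ be the union of the coordinate hyperplanes.

**Lemma 4.3.** *Let $v_0\in\mathbb V$ be interior to $C$. Assume that $v_r$ is interior to $J$. Assume also that, for $1\le i\le r$, both points*
$$\gamma_{v_{i+1}}^{-1}\cdots\gamma_{v_r}^{-1}a,\qquad\gamma_{v_{i+1}}\cdots\gamma_{v_r}b$$
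*have $d_{v_i}$-distance less than $N$ from $v_{i-1}$. Then restriction of systems from $Y\times\mathbb Z^r$ to $(Y'\times\mathbb Z^r)\cup(Y\times\partial)$ is surjective. The dimension of its kernel is given by a bilinear form on $\mathbb Z^2$ which does not depend on $C$.*

*Proof.* We use a quiver representation in $\mathsf D^{\rm b}(E)$ with a distinguished arrow $*\colon S_a\to S_b$. In case (A) it is the single arrow with cone $S_w$. In case (B) it is
$$S_{w_0}\xrightarrow{x}S_{w_1}\xrightarrow{x}\cdots\xrightarrow{x}S_{w_N}$$
together with $*=y\colon S_{w_0}\to S_{w_N}$.

For $I\subset\{1,\dots,r\}$, apply the functors $\Pi_{v_i}$ $(i\in I)$, followed by $\mathbf R\mathrm{Hom}(V',-)$ or $\mathbf R\mathrm{Hom}(V,-)$. This gives complexes $\Phi_I,\Psi_I$ of quiver representations in sheaves on $(\mathbb P^1)^I$. Put $R_{I*}=\mathbf R\mathrm{Hom}(\Phi_I,\Psi_I)$, and define $R_I$ likewise after deleting the arrow $*$. Push-forward and deletion make these complexes into an $(r+1)$-dimensional cube.

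*The vertices of the cube.* We claim that they have no negative cohomology, and that $H^0R_I$ and $H^0R_{I*}$ are the spaces of systems on $Y'\times\mathbb Z^I$ and $Y\times\mathbb Z^I$. In case (B) we must here allow $N$ independent copies of $h_{v,n}$, one for each residue class of triangles $\{v,w_m,w_{m+1}\}$. This does not affect the lemma, since all copies belong to the prescribed data.

In case (A), rotating the triangle turns both $\Phi_I$ and $\Psi_I$ into monomorphisms of sheaves. The claim then follows from Lemma 4.2.

In case (B), $R_I$ is the homotopy fibre product of the complexes of the $N$ arrows $x$ over those of their common vertices. So the claim for $R_I$ follows from case (A).

For $R_{I*}$, the full quiver is derived equivalent to the weighted projective line $\mathbb P(1,N)$ [GL]. Under this equivalence our representations arise by push-forward along $(x:y)\colon E\to\mathbb P(1,N)$. Their twisted cohomology spaces are $V'\langle w_m(n)\rangle$ and $V\langle w_m(n)\rangle$. Hence they are sheaves on $\mathbb P(1,N)\times(\mathbb P^1)^I$ in a common degree, and the proof of Lemma 4.2 applies. The induced maps on the cones of $x$ are $N$-periodic in $m$, because $y$ is invertible on these cones. They agree with the given maps for $(m,n)\gg0$, where the cones are cokernels, and hence everywhere. This proves the claim.

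*The total fibre.* The resolution of the diagonal of $\mathbb P^1$ gives a natural triangle
$$\mathbf R\mathrm{Hom}(\Phi(-1),\Psi(1))[-1]\to\mathbf R\mathrm{Hom}_{\mathbb P^1}(\Phi,\Psi)\to\mathbf R\mathrm{Hom}(\Phi(0),\Psi(0)).$$
Deleting the arrow $a\to b$ has fibre $\mathbf R\mathrm{Hom}(\Phi^a,\Psi^b)[-1]$, where superscripts denote components. So the total fibre of the cube is
$$\mathbf R\mathrm{Hom}\bigl(\mathbf R\mathrm{Hom}(V',S_-),\mathbf R\mathrm{Hom}(V,S_+)\bigr)[-r-1],\tag{4.1}$$
where $S_-=\gamma_{v_1}^{-1}\cdots\gamma_{v_r}^{-1}S_a$ and $S_+=\gamma_{v_1}\cdots\gamma_{v_r}S_b$.

The interval from $\varphi(S_a)$ to $\varphi(S_b)$ lifts $J$, so it contains one lift of $v_r$. Suppose the current interval contains $j$ lifts of $v_i$. Apply $\gamma_{v_i}^{-1}$ to its left end and $\gamma_{v_i}$ to its right end. In the $v_i$-coordinate, the left end is now smaller than $v_{i-1}$ and the right end is larger. So the new interval contains $j+1$ lifts of $v_{i-1}$.

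Thus exactly $r+1$ lifts of $v_0$ lie between $\varphi(S_-)$ and $\varphi(S_+)$, and (4.1) is concentrated in degree $0$. Since the vertices have no negative cohomology, $H^0$ commutes with the homotopy limit of the punctured cube. Restriction is therefore surjective with kernel (4.1). The Euler characteristic of (4.1) is the required form. ∎

Given $\delta,K'\ge1$, put $L_\delta=K'$ and $L_{r-1}=100\delta L_r^3$. Assume $N\ge100\delta L_0$.

**Theorem 4.4** (Extension Theorem). *Let $Q'\subset Q$ be patterns of diameter at most $\delta$ which are $K'$-regular at $\rho\in Q'$. Assume that $d_\rho$ is bounded on $Q\setminus Q'$ and that every $\rho$-orbit in $Q$ lies in $Q'$. Then there is a bilinear form $\chi$ with the following property.*

*Let $C$ be a common chamber of $Q$ and $Q'$ with an interior point $\theta\in\mathbb V$ such that*
$$d_u(\rho,\theta)\le K'\quad\text{whenever $u\in Q$ and $d_u(\rho,w)>1$ for some }w\in Q\setminus Q'.\tag{4.2}$$
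*Then, for $V,V'\in\mathcal E_C$, the map $\mathcal N_Q(V,V')\to\mathcal N_{Q'}(V,V')$ is surjective with kernel of dimension $\chi(V,V')$.*

*Proof.* We pass from $Q'$ to $Q$ by finitely many applications of Lemma 4.3. The list of applications will not depend on $C$.

*Step 1: chains.* For $0\le r<\delta$, an *$r$-chain* is a sequence $\rho=v_0,v_1,\dots,v_{r+1}=w$ with $1\le\iota(v_i,v_{i+1})\le L_r$. Its *angles* are $d_{v_i}(v_{i-1},v_{i+1})$ for $1\le i\le r$. It is *taut* if $\iota(v_{i-1},v_{i+1})>L_{r-1}$ for all these $i$.

Let $B_r$ consist of $\rho$ and the ends of all $s$-chains with $s\le r$, and put $B_{-1}=\{\rho\}$. Then $Q\subset B_{\delta-1}$. The end of a non-taut $r$-chain lies in $B_{r-1}$, because the chain can be shortened.

If $u$ is not on the chain, then $d_u(\rho,w)\le\delta L_r$ by (2.1). It follows that $B_r$ is $\delta L_0$-regular at $\rho$. The angles of a taut chain exceed $100\delta L_r$. By Lemma 2.1, a taut $r$-chain is therefore determined by its end. Its inner vertices are the points $u$ with $d_u(\rho,w)>\delta L_r$, and $v_j$ precedes $v_i$ exactly when $d_{v_i}(\rho,v_j)\le2$.

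For $n\in\mathbb Z^r$, the points $v_i(n):=\gamma_{v_1}^{n_1}\cdots\gamma_{v_{i-1}}^{n_{i-1}}v_i$ form an $r$-chain with end $w(n)$. Its $i$-th angle depends only on $n_i$. We need the following observation.

> **(P)** Let $X$ be $\kappa$-regular at $\rho$. Suppose that $w(n)\in X$, that all angles at $n$ are at least 2, and that those indexed by $I$ exceed $\kappa+2$. Then $w(n+\mathbb Z^I)\subset X$.

Indeed, by Lemma 2.1 and regularity, we may change the coordinates in $I$ one at a time to arbitrary values of large modulus. Now let them become arbitrary, in decreasing order of the index $i$. At each stage $v_i(n)\ne\rho$ by Lemma 2.1, and all far terms of the relevant $v_i(n)$-orbit lie in $X$. So the whole orbit lies in $X$.

*Step 2: blocks.* Put $X_r=Q'\cup(Q\cap B_r)$. Each $w\in X_r\setminus X_{r-1}$ has a unique $r$-chain, which is taut. Attach to it a *block* $F$ as follows.

- If $r=0$ or $\iota(v_r,w)\ge2$, let $F=w(\mathbb Z^r)$. We call this type A.
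- Otherwise let $F$ consist of all neighbours of all $v_r(n)$. We call this type B.

By (P) and (F1), $F\subset Q\cap B_r$. Distinct blocks meet only in $B_{r-1}$.

Choose the base chain of each block with all angles at most $N/2$. The $i$-th angle is then at least $N/2$ whenever $n_i\neq0$. There are finitely many blocks. Indeed, $d_\rho(v_1,w)\le1$ for a taut chain, which leaves finitely many choices for $v_1$. Each further vertex of a base chain also has finitely many choices.

For $r=0$, adjoin the blocks to $Q'$ with parents first. This is possible by (F3), since passing to a parent does not increase $\iota(\rho,-)$. For $r\ge1$, adjoin them to $X_{r-1}$ in order of increasing $\iota(v_r,w)$. Let $X$ be the set obtained just before $F$ is adjoined. It is $\delta L_0$-regular at $\rho$.

Let $r\ge1$ and $w\in F\setminus X$. In the coordinate of the last inner vertex $v_r$ of its chain, $\rho$ is far from $w$. This determines the parents of $w$ relative to $Q'$.

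- In type A, they are the two neighbours $a,b$ of $w$ with smaller denominators. By (P) and our ordering, all $a(n)$ and $b(n)$ lie in $X$.
- In type B, they are $v_r\in X$ and the adjacent integer on the side of $\rho$.

So all our intermediate sets are closed under parents. By (F2), every triangle in $X\cup F$ which is not in $X$ consists of a point of $F\setminus X$ and its parents.

Consider a $u$-orbit in $X\cup F$ which is infinite and not in $X$. By assumption $u\ne\rho$. By regularity its far terms lie in $F\setminus X$, so $u$ is on their chains. Thus every new condition of Definition 4.1 is a condition on systems for the configuration (A) or (B) underlying $F$.

*Step 3: extending over a block.* In type B we use the parameters $n\in\mathbb Z^{r-1}$. We number the neighbours $w_m$ of $v_r$ so that $d_{v_r}(v_{r-1},w_{N/2})\le\frac12$. Let $z=w$ in type A, or $z=w_m$ in type B. The parametrization of $F$ is injective outside $X$, by uniqueness of chains.

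If $z(n)\in X$ and $n$ has support $I$, then $z(\mathbb Z^I)\subset X$. Indeed, if the chain at $n$ is not taut, then tautness fails at an index outside $I$, and so it fails throughout $\mathbb Z^I$. If it is taut, apply (P) to $Q'$ or $B_{r-1}$.

In type A, go through the subsets $I$ with $z(\mathbb Z^I)\not\subset X$ in order of increasing size. For each, apply Lemma 4.3(A) to the subsequence $(v_i)_{i\in I}$.

In type B, all $w_{N/2}(n)$ lie in $X$, since their chains are not taut. Apply the preceding procedure to the triangles $\{v_r,w_{m\mp1},w_m\}$, with $m$ moving from $N/2$ outwards to $N$ and to $0$. Closure under parents ensures that no point farther out is already prescribed when $w_m(n)$ is new.

If $w_m(n)\in X$ for one $m\notin[0,N]$, then this holds for all $m$. This is clear if the chain is not taut. Suppose it is taut. For $w_m(n)\in Q'$ the claim follows from regularity and (F1). For $w_m(n)\in B_{r-1}$, the point $v_r(n)$ is an inner vertex of a shorter chain, so all its neighbours lie in $B_{r-1}$. We can therefore finish by applying Lemma 4.3(B) to the remaining subsets $I$, again in order of increasing size.

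*Step 4: the hypotheses of Lemma 4.3.* Take $\theta$ as the interior point. In each application the points with support $I$ are new. So the base chain is taut at every index outside $I$, and the chains at $n=\pm(1)_{i\in I}$ are taut. The angles remain at least 2 if the end of the chain is replaced by an end of $J$. (When that end is $v_r$, we simply drop the last term.)

Let $i\in I$. By Lemma 2.1 and (4.2), the predecessor of $v_i$ in the sequence $(\theta,(v_j)_{j\in I})$ is within $d_{v_i}$-distance $K'+1$ of $v_{i-1}$. The two points displayed in Lemma 4.3 are within distance $1$ of $v_{i+1}$. The required distances are thus at most $N/2+K'+2<N$.

It remains to see that the last term $z$ of this sequence is interior to $J$. If $r=0$, then $z=\theta$, and the complement of $J$ lies in a chamber of $Q'$ different from $C$. If $r\geq1$ and $z=v_r$, then the block has type A and the complement of $J$ is bounded in the $v_r$-coordinate. Otherwise $d_{v_r}(z,v_{r-1})\le K'+1$ as above, whereas $v_{r-1}$ has distance more than $100\delta L_r-1$ from the complement of $J$. ∎

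### 4.3. Dimensions of compatible families

**Theorem 4.5** (Dimension Theorem). *Let $W$ be a periodic pattern. For a suitable $N$, there is a bilinear form $\chi$ on $\mathbb Z^2$ such that*
$$\dim\mathcal N_W(V,V')=\chi(V,V')$$
*for every chamber $C$ of $W$ and all $V,V'\in\mathcal E_C$.*

*Proof.* Take $\rho,\delta,K$ from Lemma 2.2. The Farey graph has infinite diameter, while $W$ has finite diameter. Hence every Farey interval with ends in $W$ contains a chamber separated from its bounding edge by a bounded number of Farey triangles.

Apply this to the edges separating two given chambers. It follows that any two chambers are joined by a finite sequence in which consecutive chambers are separated by a bounded number of triangles. A bilinear form is determined by its values on one chamber. So it suffices to find one form which works for such a consecutive pair $C,C'$.

Let $Q_0$ be the finite pattern formed by the ends of $C,C'$ and the vertices of the separating triangles. Let $\theta,\theta'$ be the mediants of $C,C'$. There is a constant $c$, depending only on $W$, such that $\iota\le c$ on $Q_0\cup\{\theta,\theta'\}$. Put $K'=2K+c+4$. Take for $N$ an even multiple of the period in Lemma 2.2, large enough for Theorem 4.4.

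Fix an end $a$ of $C$. Starting from $Q=W$, we modify the pair $(Q,\rho)$ while keeping the following properties:

- $Q$ is $K$-regular at $\rho$ and has $C,C'$ as chambers.
- Either $Q$ is $\gamma_\rho$-invariant, or $d_\rho\le K$ on $Q\setminus\{\rho\}$.

By the triangle inequality, such a $Q$ is $K'$-regular at every $z$ satisfying $d_u(\rho,z)\le K+c+4$ for all $u$.

Suppose that $d_v(\rho,a)>K+c+2$ for some $v$, and choose such a $v$ with $\iota(\rho,v)$ minimal. If $d_u(\rho,v)>K+c+4$, then (2.1) gives successively $d_v(\rho,u)\le1$, $d_v(u,a)\ge1$ and $d_u(v,a)\le1$. Then $d_u(\rho,a)>K+c+2$ and $\iota(\rho,u)<\iota(\rho,v)$, a contradiction. So $Q$ is $K'$-regular at $v$.

By Lemma 2.3, $C$ and $C'$ are chambers of $Q^v$. If $d_u(v,w)>1$ with $w\in Q\setminus Q^v$, then $d_v(\rho,u)<K+1$. Hence $d_v(u,\theta)>1$ and $d_u(v,\theta)\le1$, and likewise for $\theta'$. Thus Theorem 4.4 applies to $Q^v\subset Q$, with base point $v$, for both chambers. We may therefore replace $(Q,\rho)$ by $(Q^v,v)$.

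Since $\iota(v,a)<\iota(\rho,a)$, this process stops. At that point $Q$ is $K'$-regular at the isolated point $a$. By (2.1), Theorem 4.4 applies to $Q_0\subset Q$, with base point $a$, for both chambers.

Finally, build $Q_0$ from the ends of either chamber, one triangle at a time. Lemma 4.3(A) with $r=0$ gives
$$\dim\mathcal N_{Q_0}=\sum_{w\in Q_0}\chi_w+\sum_{\Delta\subset Q_0}\Bigl(\chi_\Delta-\sum_{w\in\Delta}\chi_w\Bigr).$$
Here $\chi_w$ and $\chi_\Delta$ are the Euler forms of $\mathsf D^{\rm b}(k)$ and $\mathsf D^{\rm b}(k[\bullet\to\bullet])$, evaluated on the objects attached to $w$ and to the Farey triangle $\Delta$. The form $\chi_\Delta$ is invariant under rotation of the triangle. So the formula is the same for $C$ and $C'$. ∎

### 4.4. Proof of Theorem 1.3(a)

**Theorem 4.6.** *Every periodic fan $\Sigma$ is a $g$-fan over every field.*

*Proof.* Put $W=W^+(\Sigma)$ and $\mathcal N=\mathcal N_W$, with $N$ and $\chi$ as in Theorem 4.5. For each chamber $C$, the spaces $\mathcal N(V,V')$ are the morphism spaces of an additive category with the objects of $\mathcal E_C$.

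Let $a,b$ be the ends of $C$. By the five lemma and (F3), an idempotent vanishing at $a$ and $b$ is zero. Since $V_a\langle a\rangle=0$ and $\dim V_a\langle b\rangle=1$, the algebra $\mathcal N(V_a,V_a)$ is local. The same holds for $V_b$, and $V_a\not\simeq V_b$ in this category.

Let $C_0$ be the image of $\sigma_+$. Let $V_1,V_2$ be the objects at its ends $(1,0),(0,1)$, and define
$$\Lambda:=\mathcal N(V_1\oplus V_2,\ V_1\oplus V_2).$$
This is a basic finite dimensional algebra of rank 2 with Euler form $\chi$. The functors $\mathcal N(V,-)$ are left exact on $\mathcal E_{C_0}$, hence exact by Theorem 4.5. So all extensions split in $\mathcal N$, and the objects of $\mathcal E_{C_0}$ may be regarded as projective $\Lambda$-modules.

Let $C$ be a maximal cone of $\Sigma$ in the fourth quadrant, with ends $a,b$, and put $V=V_a\oplus V_b$. By induction on mediants, $V_a$ and $V_b$ lie in the extension closure of $V_1$ and $V_2[1]$. Since $\operatorname{Hom}(V_1,V_2[2])=0$, there is a triangle
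$$\widetilde V_2\to\widetilde V_1\to V\to\widetilde V_2[1],$$
where $\widetilde V_i$ is an iterated self-extension of $V_i$. Its first map defines a 2-term complex $U=U_a\oplus U_b$ over $\Lambda$, whose summands have $g$-vectors $a,b$.

For each $w\in W$, the map $d\colon\widetilde V_1\langle w\rangle\to\widetilde V_2\langle w\rangle$ is injective or surjective, with cokernel or kernel $V\langle w\rangle$. The same holds for the sheaves attached to orbits. Taking cohomology therefore gives an algebra homomorphism
$$\operatorname{End}_{\mathsf K^{\rm b}(\operatorname{proj}\Lambda)}(U)\to\mathcal N(V,V).$$

We claim that it is injective. A chain map in the kernel has a unique null-homotopy at each $w$, since $d$ is injective or surjective. For the same reason it has a null-homotopy on the sheaves of each orbit. By uniqueness, the homotopies satisfy condition 2 of Definition 4.1.

For condition 1, consider the short exact sequence of 2-term complexes attached to a Farey triangle. Suppose the middle differential is injective. The chain map is zero on the cokernel of the subcomplex, so the middle homotopy preserves the subcomplex. By uniqueness it induces the other two homotopies. The surjective case is dual. Thus the homotopies form a morphism in $\mathcal N$, which proves the claim.

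Consequently
$$\dim\operatorname{End}(U)\le\chi(V,V)=\dim\operatorname{End}(U)-\dim\operatorname{Hom}(U,U[1])-\dim\operatorname{Hom}(U,U[-1]).$$
Hence $U$ is presilting. Moreover $U_a$ and $U_b$ are indecomposable, since their endomorphism algebras embed in local algebras. So $C\in\Sigma(\Lambda)$. By density, $\Sigma(\Lambda)$ and $\Sigma$ agree on the fourth quadrant.

In the same way we obtain an algebra for the second quadrant. Given two elementary algebras of rank 2, sign decomposition and the Gluing Theorem [AHIKM2, Sections 3.1 and 4.1] give an elementary algebra whose fan agrees with the first on the fourth quadrant and with the second on the second quadrant. This realizes $\Sigma$.

For an arbitrary field $k$, the algebra constructed over $\bar k$ is defined, together with its idempotents, over a finite extension of $k$. This form is a finite dimensional $k$-algebra, and its $g$-fan is $\Sigma$ by Lemma 3.2. ∎

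## 5. Applications and dependence on the field

### 5.1. Infinitely many components

Consider the periodic pattern
$$W_0=\{\infty\}\cup\Bigl\{\,n+\tfrac12,\ \ n+\tfrac{j}{2j+1}\ \Bigm|\ n,j\in\mathbb Z\Bigr\}.$$
We give an explicit realization of $W_0$, which is also needed in Section 5.2.

Let $H=\operatorname{End}_{\mathbb P^1}(\mathcal O\oplus\mathcal O(1))$ be the Kronecker algebra, with $P_2=\mathcal O$ and $P_1=\mathcal O(1)$. Its maximal cones in the fourth quadrant are given, up to shift, by $\mathcal O(m)\oplus\mathcal O(m+1)$ with $m\ne0$.

Let $Z$ be the first infinitesimal neighbourhood of a line in $\mathbb P^3$, so that $\mathcal O_Z=\mathcal O\oplus\mathcal O(-1)^2$. A vector bundle $V$ on $Z$ is given by its restriction $\bar V$ to the line and a class $\xi\in\operatorname{Ext}^1(\bar V,\bar V(-1))^2$. The complex $\mathbf R\mathrm{Hom}_Z(V,V')$ is the fibre of
$$\mathbf R\mathrm{Hom}(\bar V,\bar V')\to\mathbf R\mathrm{Hom}(\bar V,\bar V'(-1))^2[1],\qquad f\mapsto f\xi-\xi'f.$$

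Say that $V$ has *level $n$* if $\bar V=\mathcal O(n)^s\oplus\mathcal O(n+1)^t$. Then $\xi$ is a pair of $s\times t$ matrices, that is, a complex $P_2^t\to P_1^s$ over $H$. For bundles of equal level, $\operatorname{Ext}^1_Z(V,V')=\operatorname{Hom}_H(\xi,\xi'[1])$. If $V'$ has higher level, then $\operatorname{Ext}^1_Z(V,V')=0$. All higher Ext groups vanish.

Hence the $m$-th cone of $H$ gives a rigid bundle $T_{n,m}$ of level $n$. By the exchange sequences of $H$, it generates $\mathcal O_Z(n)$ and $\mathcal O_Z(n+1)$. These generate $\operatorname{per}Z$, so $T_{n,m}$ is a tilting bundle.

**Theorem 5.1.** *Let $T=T_{0,-1}$. In the coordinate given by the slope of $\bar V$, the pattern of $\operatorname{End}(T)$ in the fourth quadrant is $W_0$. The corresponding triangular subalgebra $A$ is $g$-tame, and $\operatorname{Hasse}(2\text{-}\mathsf{silt}\,A)$ has infinitely many connected components.*

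*Proof.* By the vanishing above, each $T_{n,m}$ or its shift lies between $T$ and $T[1]$ in the silting order. The resulting cones are the chambers of $W_0$, and they are dense in the quadrant. Passing to the triangular subalgebra keeps this quadrant and makes the opposite one a single cone [AHIKM2, Section 3.1]. Arrows of the Hasse quiver join adjacent cones. So the missing rays $n+\frac12$ separate infinitely many components. ∎

### 5.2. A non-periodic dense $g$-fan

**Theorem 5.2.** *If $k$ is not algebraic over a finite field, then some dense $g$-fan of rank 2 over $k$ is not periodic.*

*Proof.* Choose $q\in k^\times$ of infinite order. For $s\in k^\times$, let $\psi_s$ be the corresponding scaling of $\mathbb P^1$. For $p\in\{0,\infty\}$ and bundles $M,M'$ on $\mathbb P^1$, consider the natural map
$$\alpha_p\colon\mathbf R\mathrm{Hom}(M,\psi_s^*M'(1))\to\operatorname{Hom}(M_p,M'_p)\to\mathbf R\mathrm{Hom}(M,M'(-1))[1].$$
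It is evaluation at $p$, followed by the connecting map of $0\to\mathcal O(-1)\to\mathcal O\to\mathcal O_p\to0$.

For $M,M'\in\{\mathcal O(n),\mathcal O(n+1)\}$, the source and target lie in degree 0. The target vanishes unless $(M,M')=(\mathcal O(n+1),\mathcal O(n))$. In that case both $\alpha_p$ are isomorphisms between one-dimensional spaces. The weights of $\mathcal O(n)$ at the two fixed points differ by $n$. So we may normalize $\psi_s$ and $\alpha_p$ so that $\alpha_\infty=s^n\alpha_0$ on this pair, for all $n$.

*A family of bimodules over $H$.* Take $s=q$ and $c\ne1$, and let $G^c$ be the fibre of $\alpha_\infty-c\alpha_0$. On $P_1,P_2$ it is an ordinary $H$-bimodule, with components $G_{11},G_{22},G_{12}$ and $G_{21}=0$. It is an extension of two fixed bimodules whose class depends affinely on $c$. We may therefore take the spaces $G_{ij}$ independent of $c$, with the two arrows of $H$ acting by maps of the form $\mu_0+c\mu_1$.

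For 2-term complexes $\xi,\xi'$ as above, $H^1G^c(\xi,\xi')$ is the cokernel of the map on matrix spaces
$$\operatorname{Mat}(G_{11})\oplus\operatorname{Mat}(G_{22})\to\operatorname{Mat}(G_{12}),\qquad(f,g)\mapsto f\xi-\xi'g.$$
It vanishes on the $m$-th cone unless $q^m=c$. In that case it is one-dimensional on one ordered pair of distinct summands, and zero on the other pairs.

*A bimodule over $Z$.* Now take $s=q^2$. Define a dg bimodule $G$ over $\operatorname{per}Z$ by letting $G(V,V')$ be the fibre of a map
$$\begin{aligned}\bigl(\mathbf R\mathrm{Hom}(\bar V,\bar V')\otimes(G_{11}\oplus G_{22})\bigr)&\oplus\bigl(\mathbf R\mathrm{Hom}(\bar V,\psi_s^*\bar V'(1))\otimes G_{12}\bigr)\\&\longrightarrow\mathbf R\mathrm{Hom}(\bar V,\bar V'(-1))[1]\otimes G_{12}^{\oplus2}.\end{aligned}$$
On the first summand the map is $(f,g)\mapsto f\xi-\xi'g$, computed with $\mu_0$ in the first copy of $G_{12}$ and with $\mu_1$ in the second. On the second summand it is $(q\alpha_\infty,-\alpha_0)$.

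For bundles of level $n$, all three terms lie in degree 0. The image of the second summand is the kernel of $(z_0,z_1)\mapsto z_0+q^{2n+1}z_1$. Hence
$$H^1G(V,V')=H^1G^c(\xi,\xi')\qquad\text{with }c=q^{2n+1}.$$
Thus $G(T_{n,m},T_{n,m})$ lies in degree 0 unless $m=2n+1$. In particular $G(T,T)$ is an ordinary bimodule for $T=T_{0,-1}$.

Let $\Lambda$ be the trivial extension of $\operatorname{End}(T)$ by $G(T,T)$. Then
$$\mathbf R\mathrm{Hom}_\Lambda(V\otimes\Lambda,V'\otimes\Lambda)=\mathbf R\mathrm{Hom}_Z(V,V')\oplus G(V,V').$$
So the cone of $T_{n,m}$ remains a cone of $\Sigma(\Lambda)$ when $m\ne2n+1$.

When $m=2n+1$, its two summands give presilting complexes $U,U'$ with $\operatorname{Hom}(U,U'[1])=0$ and $\operatorname{Hom}(U',U[1])=k$. Let $U''$ be their non-split extension. The long exact sequences show that $U\oplus U''$ and $U''\oplus U'$ are presilting. So this cone is subdivided exactly once.

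The triangular subalgebra of $\Lambda$ is therefore $g$-tame. Its pattern consists of $W_0$ and one further point in each interval $[n,n+1]$, lying in the chamber indexed by $m=2n+1$. No nonzero integral translate of such a point lies in the pattern. Hence the pattern is not periodic at $\infty$. ∎

Theorems 3.5, 4.6 and 5.2 together prove Theorem 1.3.

## References

[AIR] T. Adachi, O. Iyama, I. Reiten, *τ-tilting theory*, Compos. Math. 150 (2014).

[AHIKM1] T. Aoki, A. Higashitani, O. Iyama, R. Kase, Y. Mizuno, *Fans and polytopes in tilting theory I: Foundations*, arXiv:2203.15213.

[AHIKM2] T. Aoki, A. Higashitani, O. Iyama, R. Kase, Y. Mizuno, *Fans and polytopes in tilting theory II: g-fans of rank 2*, arXiv:2301.01498.

[AHIKM3] T. Aoki, A. Higashitani, O. Iyama, R. Kase, Y. Mizuno, *Fans and polytopes in tilting theory III: Classification of convex g-fans of rank 3*, arXiv:2508.18678.

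[AY] T. Aoki, T. Yurikusa, *Complete gentle and special biserial algebras are g-tame*, arXiv:2003.09797.

[As] S. Asai, *The wall-chamber structures of the real Grothendieck groups*, Adv. Math. 381 (2021).

[At] M. F. Atiyah, *Vector bundles over an elliptic curve*, Proc. London Math. Soc. 7 (1957).

[Be] J. Behrstock, *Asymptotic geometry of the mapping class group and Teichmüller space*, Geom. Topol. 10 (2006).

[BY] T. Brüstle, D. Yang, *Ordered exchange graphs*, arXiv:1302.6045.

[DIJ] L. Demonet, O. Iyama, G. Jasso, *τ-tilting finite algebras, bricks, and g-vectors*, Int. Math. Res. Not. (2019).

[DF] H. Derksen, J. Fei, *General presentations of algebras*, Adv. Math. 278 (2015).

[F] J. Fei, *Tropical F-polynomials & general presentations*, J. Lond. Math. Soc. 107 (2023).

[GL] W. Geigle, H. Lenzing, *A class of weighted projective curves arising in representation theory of finite dimensional algebras*, Lecture Notes in Math. 1273 (1987).

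[HM] A. Huber, S. Müller-Stach, *Periods and Nori Motives*, Springer, 2017.

[Hu] D. Huybrechts, *Fourier–Mukai Transforms in Algebraic Geometry*, Oxford Univ. Press, 2006.

[IJY] O. Iyama, P. Jørgensen, D. Yang, *Intermediate co-t-structures, two-term silting objects, τ-tilting modules, and torsion classes*, Algebra Number Theory 8 (2014).

[PY] P.-G. Plamondon, T. Yurikusa, with an appendix by B. Keller, *Tame algebras have dense g-vector fans*, Int. Math. Res. Not. (2023).

[Y] T. Yurikusa, *Cluster algebras and Jacobian algebras with dense g-fans*, arXiv:2612.24232.
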